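\documentclass[12pt,leqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Mm}{\mathfrak M}
\newcommand{\Nn}{\mathfrak N}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\mathsf K}
\newcommand{\D}{\mathsf D}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\qed}{\hfill\mbox{\bf QED}\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Characterizing definitional equivalence\\ from \L o\'s's theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely characterized definitional
equivalence of first-order theories by the existence of a bijection of models
that respects isomorphisms and ultraproducts. Their proof rests on Beth's
definability theorem and on the Keisler--Shelah isomorphism theorem. We give a
short proof of their result (Theorem 2) that quotes no model theory beyond
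\L o\'s's theorem. Beth's theorem is not needed. The isomorphism theorem is
proved along the way (Theorem 1), by a simplification of Shelah's argument in
which no filter appears until the last step.
\end{abstract}

\section{Introduction}

{\bf Definitional equivalence and maps of models.} If two theories are
definitionally equivalent, then the definitions turn each model of one into a
model of the other on the same universe, and this correspondence respects
isomorphisms and ultraproducts. Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely
\cite[Theorem 2]{AMNS} proved the converse, and used it to answer questions
from the philosophy of science about equivalence of theories. Their result is a
variant of van Benthem and Pearce's characterization of interpretability
\cite{vBP}, and they point to Kochen \cite[Theorem 12.1]{Kochen} as a close
relative. For the various definitions of definitional equivalence see Lefever
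and Sz\'ekely \cite{LSz}.
\bigskip

{\bf The known proof.} The argument of \cite{AMNS}, which follows \cite{vBP},
merges each model with its image and proves that the merged models form an
elementary class. This step uses the characterization of elementary classes by
isomorphisms, ultraproducts and ultraroots \cite[Cor.~6.1.16(i)]{CK}. The
definitions then come from Beth's theorem, which first has to be extended from
one symbol to arbitrarily many.

The deepest ingredient lies behind the first step. It is the theorem that
elementarily equivalent models have isomorphic ultrapowers, proved by Keisler
\cite{Keisler} from the generalized continuum hypothesis and by Shelah
\cite{Shelah} in ZFC. Shelah builds the ultrafilter and the isomorphism together,
by a transfinite recursion that keeps a family of functions independent modulo a
growing filter; see \cite[section 6.1]{CK}.
\bigskip

{\bf On the proof given here.} We simplify both layers. In Section 2 we prove
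the isomorphism theorem by first pairing off the functions that will represent
the elements of the two ultrapowers. The pairing is chosen by counting, without
looking at any formula. One finite induction then shows that some ultrafilter
turns it into an isomorphism. In Section 3 we obtain the definitions directly
from the isomorphism theorem, so that the characterization of elementary classes
and both versions of Beth's theorem drop out. The Appendix proves the one fact
of infinite combinatorics that we need. Remarks 1 and 2 say which ideas are
borrowed.

We work in ZFC and take two facts for granted: \L o\'s's theorem
\cite[Thm.~4.1.9]{CK}, and that a family of sets with the finite intersection
property extends to an ultrafilter. Languages have equality, may be of any size,
and may contain function and constant symbols. Universes are nonempty. The
universe of $\Mm$ is $M$, the ultraproduct of the $\Mm_i$ by $U$ is
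$\Pi_U\Mm_i$, and $f/U$ is the class of $f$ in it.

\section{Pairing off two ultrapowers}

Let $\Delta$ be a finite set of formulas with free variables among $\bar x$. A
\emph{$\Delta$-description} is a conjunction
$\bigwedge_{\varphi\in\Delta}\pm\varphi$, where each $\pm\varphi$ is $\varphi$
or $\lnot\varphi$. There are finitely many of these, and each tuple of the length
of $\bar x$ in a model satisfies exactly one. Two tuples, possibly from different
models, \emph{agree on} $\Delta$ if they satisfy the same $\Delta$-description.

\begin{thm}[Keisler, Shelah]\label{iso-thm}
If $\Mm$ and $\Nn$ are elementarily equivalent, then $\Pi_U\Mm\cong\Pi_U\Nn$ for
some ultrafilter $U$.
\end{thm}

\noindent{\bf Proof.} We may assume that $M$ and $N$ are disjoint. Let
$A=M\times N$, $\kappa=|A|+\aleph_0$ and $\mu=2^{2^\kappa}$. Call a set
\emph{small} if it has at most $\kappa$ elements. A \emph{condition} is a
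function from a small subset of $\mu$ into $A$. By Lemma~\ref{dense-lem} in the
Appendix, there is a set $I$ of at most $2^\kappa$ functions from $\mu$ to $A$
such that every condition is extended by a member of $I$. This will be the index
set.
\medskip

\emph{Large sets.} Call $Y\subseteq I$ \emph{large} if there is a small
$S\subseteq\mu$ such that every condition with domain disjoint from $S$ is
extended by a member of $Y$. For each large $Y$ fix such a set $S(Y)$. Clearly
$I$ is large, large sets are nonempty, and a subset of $I$ that includes a large
set is large. We need two more properties.
\begin{description}
\item{(1)} If $Y$ is large and $f$ maps $I$ into a small set $B$, then
$Y_a=\{i\in Y: f(i)=a\}$ is large for some $a\in B$.
\item{(2)} If $Y$ is large, $\alpha\in\mu\setminus S(Y)$ and $e\in A$, then
$\{i\in Y: i(\alpha)=e\}$ is large.
\end{description}
Suppose (1) fails. Going through $B$ in a well-order, choose for each $a$ a
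condition $p_a$ that no member of $Y_a$ extends, with domain disjoint from $S(Y)$
and from the domains chosen earlier. This is possible because the set to be
avoided is small and $Y_a$ is not large. The union of the $p_a$ is a condition
with domain disjoint from $S(Y)$, so some $i\in Y$ extends it. For $a=f(i)$,
this $i$ lies in $Y_a$ and extends $p_a$, a contradiction.

For (2), the set $S(Y)\cup\{\alpha\}$ is a witness: given a condition $p$ with
domain disjoint from it, extend $p\cup\{\langle\alpha,e\rangle\}$ to a member
of $Y$.
\medskip

\emph{The pairing.} Since $|M^I\cup N^I|\le\kappa^{2^\kappa}=\mu$, we can list
$M^I\cup N^I$ as $\langle f_\xi:\xi<\mu\rangle$, allowing repetitions. We define
$u_\xi\in M^I$ and $v_\xi\in N^I$ by recursion on $\xi<\mu$. For
$\xi_1<\dots<\xi_n$ with $n\ge0$, and for $\bar a\in M^n$ and $\bar c\in N^n$,
write
\[
C(\bar\xi,\bar a,\bar c)=\{i\in I: u_{\xi_j}(i)=a_j\mbox{ and }
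v_{\xi_j}(i)=c_j\mbox{ for }j=1,\dots,n\}.
\]
At stage $\xi$, consider all large sets of the form
\[
Z=\{i\in C(\bar\xi,\bar a,\bar c): f_\xi(i)=a\},\qquad\mbox{where }
\xi_1<\dots<\xi_n<\xi\mbox{ and }a\in M\cup N.
\]
There are at most $|\xi|+\kappa$ of them, so the small sets $S(Z)$ together cover
at most $|\xi|+\kappa<\mu$ points. Choose $\alpha_\xi<\mu$ outside all these
$S(Z)$.
\begin{itemize}
\item If $f_\xi\in M^I$, let $u_\xi=f_\xi$ and let $v_\xi(i)$ be the second
component of $i(\alpha_\xi)$.
\item If $f_\xi\in N^I$, let $v_\xi=f_\xi$ and let $u_\xi(i)$ be the first
component of $i(\alpha_\xi)$.
\end{itemize}
So every member of $M^I$ is some $u_\xi$, and every member of $N^I$ is some
$v_\xi$.
\medskip

\emph{Finitely many formulas can be respected.} Take a variable $x_\xi$ for each
$\xi<\mu$. We prove the following by induction on $n$.
\begin{description}
\item{(3)} Let $\xi_1<\dots<\xi_n<\mu$, and let $\Delta$ be a finite set of
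formulas with free variables among $x_{\xi_1},\dots,x_{\xi_n}$. Then there are
$\bar a\in M^n$ and $\bar c\in N^n$ that agree on $\Delta$ and for which
$C(\bar\xi,\bar a,\bar c)$ is large.
\end{description}
For $n=0$ this holds because $\Mm\equiv\Nn$ and $I$ is large. Now let
$\xi_1<\dots<\xi_n<\xi$ and a set $\Delta$ in the corresponding $n+1$ variables
be given. The induction hypothesis, applied to
\[
\Delta'=\{\exists x_\xi\,\theta:\theta\mbox{ is a $\Delta$-description}\},
\]
gives $\bar a$ and $\bar c$ that agree on $\Delta'$, with
$C(\bar\xi,\bar a,\bar c)$ large. Assume $f_\xi\in M^I$; the other case is
symmetric. By (1), there is $a\in M$ for which
$Z=\{i\in C(\bar\xi,\bar a,\bar c): f_\xi(i)=a\}$ is large. Let $\theta$ be the
$\Delta$-description satisfied by $\bar a a$. Then $\bar a$ satisfies
$\exists x_\xi\,\theta$, hence so does $\bar c$. Thus there is $c\in N$ such that
$\bar a a$ and $\bar c c$ agree on $\Delta$. The set $Z$ was considered at stage
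$\xi$, so $\alpha_\xi\notin S(Z)$. By (2),
$\{i\in Z: i(\alpha_\xi)=\langle a,c\rangle\}$ is large. On this set $u_\xi$ has
value $a$ and $v_\xi$ has value $c$, so $C(\bar\xi\xi,\bar a a,\bar c c)$ is
large, too. This proves (3).
\medskip

\emph{The ultrafilter.} For each formula $\varphi(x_{\xi_1},\dots,x_{\xi_n})$ let
\[
E_\varphi=\{i\in I:\ \Mm\models\varphi(u_{\xi_1}(i),\dots,u_{\xi_n}(i))
\iff\Nn\models\varphi(v_{\xi_1}(i),\dots,v_{\xi_n}(i))\}.
\]
By (3), the intersection of finitely many of these sets includes a large set, so
it is nonempty. Let $U$ be an ultrafilter on $I$ containing every $E_\varphi$.
By \L o\'s's theorem,
\[
\Pi_U\Mm\models\varphi(u_{\xi_1}/U,\dots,u_{\xi_n}/U)\iff
\Pi_U\Nn\models\varphi(v_{\xi_1}/U,\dots,v_{\xi_n}/U)
\]
for all $\varphi$. The formulas $x_\xi=x_\eta$ show that
$u_\xi/U\mapsto v_\xi/U$ is a well-defined injection, and the other atomic
formulas show that it is an embedding. It is total and onto, because the $u_\xi$
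exhaust $M^I$ and the $v_\xi$ exhaust $N^I$. \qed

\noindent{\bf Remark 1.} (relationship with Shelah's proof) Building ultrafilters
from independent families of functions is the method of Kunen \cite{Kunen} and
Shelah \cite{Shelah}; see Malliaris \cite{Malliaris} for a survey. From Shelah we
take the key idea of using a family in which $\kappa$ functions can be prescribed
at once, here the functions $i\mapsto i(\alpha)$, and of answering each $f_\xi$
by a fresh member of the family. Properties (1) and (2) play the role of his
extension lemmas. The passage from $\Delta$ to $\Delta'$ is the back-and-forth
step of Fra\"\i ss\'e \cite{Fraisse} and Ehrenfeucht \cite{Ehr}.

What is different is that nothing is decided during the recursion. In Shelah's
proof the type of each new element is decided and transferred to the other side
as the recursion goes. So the filter grows at each stage, and a strengthened form
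of independence modulo that filter must be re-established after each kind of
extension and at limits. Here $\alpha_\xi$ is chosen to suit all finite cases at
once. There is no chain of filters, no independence modulo a filter, and no
invariant to carry through the recursion. I do not know of an earlier source for
this arrangement. \quad$\Box$

\section{Reading off the definitions}

A \emph{definitional extension} of a theory $\T$ is obtained, up to logical
equivalence, by adding new symbols together with explicit definitions of them in
the language of $\T$. Functions and constants are defined through their graphs,
by formulas that define total functions in all models of $\T$. As in \cite{AMNS},
two theories are \emph{definitionally equivalent} if, after their symbols are
renamed to make the languages disjoint, some theory is a definitional extension
of both. We write $\Mod(\T)$ for the class of models of $\T$.

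\begin{lem}\label{def-lem}
Let $\K$ be a class of $L_1$-models closed under ultraproducts, and let $b$
assign to each $\Mm\in\K$ an $L_2$-model with the same universe. Assume that
every isomorphism $\Mm\to\Nn$ between members of $\K$ is an isomorphism
$b(\Mm)\to b(\Nn)$, and that $b(\Pi_U\Mm_i)=\Pi_Ub(\Mm_i)$ for all ultraproducts
of members of $\K$. Then for each $L_2$-formula $\psi(\bar x)$ there is an
$L_1$-formula $\psi^b(\bar x)$ such that
\[
b(\Mm)\models\psi(\bar a)\iff\Mm\models\psi^b(\bar a)
\qquad\mbox{for all $\Mm\in\K$ and all $\bar a$ in $M$.}
\]
\end{lem}

\noindent{\bf Proof.} Regard a pair $(\Mm,\bar a)$ with $\Mm\in\K$ as an
expansion of $\Mm$ by constants. Call it \emph{positive} if
$b(\Mm)\models\psi(\bar a)$, and \emph{negative} otherwise. Since $b$ preserves
isomorphisms, no positive pair is isomorphic to a negative one. Since $b$
preserves ultraproducts, \L o\'s's theorem shows that ultraproducts of positive
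pairs are positive and ultraproducts of negative pairs are negative.

It is enough to find a finite set $\Delta$ of $L_1$-formulas in $\bar x$ on which
no positive pair agrees with a negative one. Indeed, $\psi^b$ can then be the
disjunction of the $\Delta$-descriptions satisfied by positive pairs (a
contradictory formula if there are none).

Suppose there is no such set. For each finite $\Delta$ choose a positive
$(\Mm_\Delta,\bar a_\Delta)$ and a negative $(\Nn_\Delta,\bar c_\Delta)$ that
agree on $\Delta$. Take an ultrafilter $V$ on the set of all these $\Delta$ that
contains $\{\Delta:\varphi\in\Delta\}$ for each $L_1$-formula $\varphi(\bar x)$.
Then $\Pi_V(\Mm_\Delta,\bar a_\Delta)$ is positive and
$\Pi_V(\Nn_\Delta,\bar c_\Delta)$ is negative, and the two are elementarily
equivalent by \L o\'s's theorem. By Theorem~\ref{iso-thm} they have isomorphic
ultrapowers. One of these is positive and the other is negative, a
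contradiction. \qed

We can now prove \cite[Theorem 2]{AMNS}.

\begin{thm}[Andr\'eka, Madar\'asz, N\'emeti, Sz\'ekely]\label{main-thm}
For first-order theories $\T_1$ and $\T_2$, definitional equivalence holds
exactly when some bijection $b:\Mod(\T_1)\to\Mod(\T_2)$ has the following
properties.
\begin{description}
\item{(i)} For distinct $\Mm,\Nn\in\Mod(\T_1)$, the isomorphisms $\Mm\to\Nn$ are
the same functions as the isomorphisms $b(\Mm)\to b(\Nn)$.
\item{(ii)} $b(\Pi_U\Mm_i)=\Pi_Ub(\Mm_i)$ for every family of models $\Mm_i$ of
$\T_1$ and every ultrafilter $U$ on its index set.
\end{description}
\end{thm}

\noindent{\bf Proof.} Renaming symbols affects neither side of the equivalence,
so we may assume that the languages $L_1$ and $L_2$ of the two theories are
disjoint.

Let $b$ satisfy (i) and (ii). Each $\Mm$ is isomorphic to a model other than
itself, so by (i) the models $\Mm$ and $b(\Mm)$ have the same universe. Each
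automorphism of $\Mm$ is a composite of two isomorphisms through such a copy, so
$b$ preserves automorphisms as well. Thus Lemma~\ref{def-lem} applies to $b$,
with $\K=\Mod(\T_1)$. Let $\D_1$ consist of the sentences
$\forall\bar x(\psi\leftrightarrow\psi^b)$, where $\psi(\bar x)$ is
$R(x_1,\dots,x_n)$ or $F(x_1,\dots,x_n)=x_{n+1}$ for a relation symbol $R$ or a
function or constant symbol $F$ of $L_2$. In each model $\Mm$ of $\T_1$, the
formulas $\psi^b$ define the relations, functions and constants of $b(\Mm)$.
Hence $\T_1\cup\D_1$ is a definitional extension of $\T_1$, and its models are
exactly the $(L_1\cup L_2)$-models $\langle\Mm,b(\Mm)\rangle$ with
$\Mm\in\Mod(\T_1)$.

Properties (i) and (ii) also hold for $b^{-1}$. So in the same way we get a
definitional extension $\T_2\cup\D_2$ of $\T_2$ whose models are the
$\langle b^{-1}(\Nn),\Nn\rangle$ with $\Nn\in\Mod(\T_2)$. The two extensions have
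the same models, so $\T_1$ and $\T_2$ are definitionally equivalent.

Conversely, let $\T$ be a definitional extension of both theories. Each model of
$\T_1$ or of $\T_2$ has exactly one expansion to a model of $\T$. Let $b(\Mm)$ be
the $L_2$-reduct of the expansion of $\Mm$; then $b$ is a bijection. It satisfies
(i) because isomorphisms preserve definable relations. It satisfies (ii) because
the ultraproduct of the expansions of the $\Mm_i$ is a model of $\T$ whose
reducts are $\Pi_U\Mm_i$ and $\Pi_Ub(\Mm_i)$. \qed

\noindent{\bf Remark 2.} (relationship with the earlier proof) The argument of
Lemma~\ref{def-lem} is classical. It is the one that separates two disjoint
classes closed under isomorphisms and ultraproducts by a sentence; see
\cite{Keisler} and \cite[section 6.1]{CK}. For a recent use of the isomorphism
theorem to get definability within a single model, see Madar\'asz, Stannett and
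Sz\'ekely \cite{MSS}. The saving over \cite{AMNS} comes from applying the
argument to tuples, one formula $\psi$ at a time, instead of first axiomatizing
the merged models. The two simplifications are independent. A reader who accepts
Theorem~\ref{iso-thm} as known, as \cite{AMNS} does through
\cite[Cor.~6.1.16]{CK}, needs only Lemma~\ref{def-lem} and the proof just given.
\quad$\Box$
\bigskip

The many-symbol form of Beth's theorem, which is a tool in \cite{AMNS}, is here a
by-product.

\begin{cor}
Let $\T$ be a theory in a language $L_2\supseteq L_1$ such that no $L_1$-model
has two expansions to models of $\T$. Then each $L_2$-formula is equivalent in
$\T$ to an $L_1$-formula.
\end{cor}

\noindent{\bf Proof.} Let $\K$ be the class of $L_1$-reducts of models of $\T$,
and let $b(\Mm)$ be the expansion of $\Mm\in\K$ to a model of $\T$. Isomorphic
copies and ultraproducts of models of $\T$ are models of $\T$. So uniqueness of
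expansions gives the hypotheses of Lemma~\ref{def-lem}. \qed

\appendix
\section{Appendix}

The following lemma is due to Engelking and Kar\l owicz \cite{EK}, and its proof
goes back to Hausdorff's construction of independent sets. We include it so that
no step of the argument is left to a citation.

\begin{lem}\label{dense-lem}
Let $\kappa$ be an infinite cardinal, $0<|A|\le\kappa$ and $\mu=2^{2^\kappa}$.
There is a set $I$ of at most $2^\kappa$ functions from $\mu$ to $A$ such that
every function into $A$ from a subset of $\mu$ of size at most $\kappa$ is
extended by a member of $I$.
\end{lem}

\noindent{\bf Proof.} As before, small means of size at most $\kappa$. Let
$\lambda=2^\kappa$, identify $\mu$ with the power set $\Pow(\lambda)$, and fix
$e\in A$. For a small $s\subseteq\lambda$ and a function $g$ from a small subset
of $\Pow(s)$ into $A$, define $i_{s,g}:\Pow(\lambda)\to A$ by
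\[
i_{s,g}(X)=
\begin{cases}
g(X\cap s)&\mbox{if $X\cap s$ is in the domain of $g$,}\\
e&\mbox{otherwise.}
\end{cases}
\]
Let $I$ be the set of these functions. A set of size at most $\lambda$ has at
most $\lambda^\kappa=\lambda$ small subsets. Since $s$ is a small subset of
$\lambda$ and $g$ is a small subset of $\Pow(s)\times A$, we get
$|I|\le\lambda$.

Let $p$ map a small subset of $\Pow(\lambda)$ into $A$. For any two distinct sets
in the domain of $p$, choose a point of their symmetric difference, and let $s$
be the small set of the chosen points. Then $X\mapsto X\cap s$ is one-to-one on
the domain of $p$. So $g(X\cap s)=p(X)$ defines a function $g$ of the required
kind, and $i_{s,g}$ extends $p$. \qed

\end{document}
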